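\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=(\roman*)}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{teo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{eje}[subsection]{Example}
\newtheorem{rem}[subsection]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}

\newcommand{\Mod}[1]{\mathsf{Mod}\text{-}#1}
\newcommand{\fpmod}[1]{\mathsf{mod}\text{-}#1}
\newcommand{\Bim}[1]{#1\text{-}\mathsf{Mod}\text{-}#1}
\newcommand{\Comod}[1]{\mathsf{Comod}\text{-}#1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\cA}{\mathcal{A}}
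\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\la}{\triangleright}
\newcommand{\ra}{\triangleleft}

\title{Tannaka recognition for coalgebroids and bialgebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which categories occur as categories of finite comodules over a non-commutative base, with no fibre functor given in advance. Let $k$ be any commutative ring. A small $k$-linear monoidal category is the category of finitely generated projective comodules for a bialgebroid if and only if it is additive and idempotent complete. A small $k$-linear category is the category of finitely presented comodules for a coring if and only if it has finite colimits, and the coring may then be taken to be flat. In particular, every small abelian category is of this form.

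We also answer a question of Abud Alcal\'a: for an arbitrary coalgebroid, bialgebroid structures are in bijection with the monoidal structures on its comodules which lift the tensor product of bimodules.
\end{abstract}
\maketitle

\section{Motivation and History}

Tannaka duality asks two things. The \emph{reconstruction problem} is to recover an algebraic structure from its representations. The \emph{recognition problem} is to say which categories are categories of representations. The second is hardest when the category comes without a fibre functor, as in the theorems of Deligne \cite{Del} and of Doplicher and Roberts \cite{DR}. For coalgebras over a field it was settled by Takeuchi.

\begin{teo}[\cite{TakMorita}]\label{teo:Takeuchi}
For a category which is linear over a field $k$ the following are equivalent,
\begin{enumerate}
\item It is essentially small and abelian, with objects of finite length and hom spaces of finite dimension.
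\item It is equivalent to the category of finite dimensional comodules for a $k$-coalgebra.
\end{enumerate}
\end{teo}

Over a non-commutative base algebra $R$, coalgebras give way to corings and coalgebroids \cite{TakSqrt}, and bialgebras give way to bialgebroids \cite{TakGroups}. The latter are the linear instance of the quantum categories of Day and Street \cite{DS}. Finite dimension now has two natural replacements: a comodule may be finitely presented over $R$, or it may be finitely generated and projective over $R$. We call comodules of the second kind \emph{Cauchy}.

When a fibre functor is supplied, recognition theorems in this setting are due to Brugui\`eres \cite{Bru} and Ph\`ung \cite{PhuTK} for abelian categories, and to Szlach\'anyi \cite{SzlFib} for additive categories with a flat fibre functor. See \cite{EG,Scha,Shi} for related constructions. The known results which produce a fibre functor place restrictions on the category. Hayashi treats finite semisimple tensor categories \cite{Hay}. Brugui\`eres, Lack, and Virelizier realise finite tensor categories as modules for Hopf algebroids \cite{BLV}. Ph\`ung embeds rigid abelian monoidal categories exactly into bimodules \cite{PhuEmb}. Closest to the present paper, Szlach\'anyi constructs fibre functors on additive monoidal categories with weak kernels and bounded fusion \cite[Section~7]{SzlFib}.

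There is also a gap on the side of reconstruction. Schauenburg showed that a bialgebroid structure amounts to a lifting of the tensor product of bimodules to the category of \emph{modules} \cite[Theorem~5.1]{Schau}. The \emph{comodules} for a bialgebroid carry such a lifting too \cite[Corollary~1.7.2]{PhuTK}, a fact which Abud Alcal\'a extended to monoidal bicategories \cite{Abud}. He asks whether this lifting is again equivalent to the bialgebroid structure \cite[Section~2]{Abud}; the matter is also discussed in \cite[Section~3.6]{Bohm}.

\section{Aims and Structure}

Fix an arbitrary commutative ring $k$. We first answer the question above, with no flatness or finiteness assumption.

\begin{teo}\label{teo:Reconstruction}
For an $R|R$-coalgebroid $C$ the following are in bijection,
\begin{enumerate}
\item Right $R$-bialgebroids whose underlying coalgebroid is $C$.
\item Monoidal structures on $\Comod C$ for which the forgetful functor to $\Bim R$ is strict monoidal.
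\end{enumerate}
\end{teo}

Our two main theorems solve the recognition problem, for Cauchy comodules over bialgebroids and for finitely presented comodules over corings. In each case the evident necessary conditions are sufficient.

\begin{teo}\label{teo:Cauchy}
For a $k$-linear monoidal category $\cP$ the following are equivalent,
\begin{enumerate}
\item $\cP$ is essentially small, it has finite direct sums, and its idempotents split.
\item $\cP$ is monoidally equivalent to the category of Cauchy comodules for a bialgebroid $B$ over some $k$-algebra $R$.
\end{enumerate}
Moreover, $B$ can be chosen so that $\Comod B$ is monoidally equivalent to the category of linear presheaves on $\cP$ under convolution, and so that the forgetful functor $\Comod B\to\Bim R$ is fully faithful.
\end{teo}

Thus duals, weak kernels, and growth conditions play no part in deciding whether a monoidal category consists of the Cauchy comodules for a bialgebroid. The next theorem is the counterpart of Theorem~\ref{teo:Takeuchi} over a non-commutative base.

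\begin{teo}\label{teo:FP}
For a $k$-linear category $\cA$ the following are equivalent,
\begin{enumerate}
\item $\cA$ is essentially small and has finite colimits.
\item $\cA$ is equivalent to the category of finitely presented comodules for a coring over some $k$-algebra.
\item $\cA$ is equivalent to the category of finitely presented comodules for a flat coring over some $k$-algebra.
\item $\cA$ is equivalent to the category of finitely presentable objects of a $k$-linear Grothendieck category.
\end{enumerate}
\end{teo}

With $k=\mathbb Z$ this applies to every small abelian category. The Freyd--Mitchell theorem \cite{Mit} places such a category somewhere inside a category of modules, whereas Theorem~\ref{teo:FP} identifies it with \emph{all} the finitely presented comodules for a coring. The usual Tannakian strategy, which is to show that the ind-completion of $\cA$ is a category of comodules, cannot prove this. That statement already fails for finite abelian groups (Example~\ref{exa:Torsion}).

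These theorems concern equivalences of linear, or linear monoidal, categories, and they do not prescribe an exact structure. In our construction for Theorem~\ref{teo:Cauchy} every short exact sequence of Cauchy comodules splits, and $B$ need not be flat (Remark~\ref{rem:Flat}). In Theorem~\ref{teo:FP} the inclusion of $\cA$ into all comodules preserves cokernels but need not preserve kernels.

Section~\ref{sec:Background} fixes notation, and Section~\ref{sec:Reconstruction} proves Theorem~\ref{teo:Reconstruction}. In Section~\ref{sec:Toeplitz} we enlarge $\cP$ so that every object becomes a retract of the unit, and deduce Theorem~\ref{teo:Cauchy}. The proof of Theorem~\ref{teo:FP} has two parts. Section~\ref{sec:Interval} uses sheaves on the unit interval to realise certain fibre products of module categories by flat corings. Section~\ref{sec:FP} shows that every small linear category with finite colimits is such a fibre product, and closes with examples which mark the limits of the two theorems.

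\section{Background and Conventions}\label{sec:Background}

\subsection{Linear Categories}
Algebras, categories, functors, and tensor products are $k$-linear, and $k$ acts centrally on bimodules. We write $\Mod R$ for the right modules over an algebra $R$, and $\fpmod R$ for the finitely presented ones. A functor is \emph{right exact} if it preserves finite colimits, and \emph{cocontinuous} if it preserves all small colimits. An object is \emph{small projective} if its covariant hom functor to $\Mod k$ is cocontinuous.

For a small category $\cP$ we write $\Mod\cP$ for the category of functors $\cP^{\mathrm{op}}\to\Mod k$. If $\cP$ is monoidal then so is $\Mod\cP$, under convolution \cite{Day}. Let $\Phi$ be a strong monoidal functor from $\cP$ to a cocomplete monoidal category whose tensor product is cocontinuous in each variable. Then the cocontinuous extension $-\otimes_\cP\Phi$ is strong monoidal \cite{IK}.

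\subsection{Corings}
An \emph{$R$-coring} is a comonoid $(C,\delta,\varepsilon)$ in $\Bim R$. Its right comodules form a category $\Comod C$, and we write $\delta(c)=c_{(1)}\otimes c_{(2)}$ and $\rho_M(m)=m_{(0)}\otimes m_{(1)}$ with summation understood. The forgetful functor $U\colon\Comod C\to\Mod R$ creates colimits and has the cocontinuous right adjoint $G=-\otimes_RC$. In particular, two comodule morphisms into $C=GR$ are equal as soon as their composites with $\varepsilon$ are equal.

The coring is \emph{flat} if it is flat as a left $R$-module. In that case $\Comod C$ is a Grothendieck category and $U$ is exact \cite[Section~18]{BW}. A comodule $M$ is \emph{finitely presented} if $UM$ is. This is the same as being a finitely presentable object of $\Comod C$. Indeed, $G$ preserves filtered colimits, and the comodule morphisms $M\to N$ form the kernel of a natural map $\Hom_R(M,N)\to\Hom_R(M,N\otimes_RC)$.

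\subsection{Coalgebroids and Bialgebroids}
We use the description of coalgebroids obtained in \cite[Theorem~2.2]{Abud}. An \emph{$R|R$-coalgebroid} is an $R$-coring $C$ with a further left action $r\la c$ of $R$, which commutes with the two actions of the coring and satisfies $\delta(r\la c)=c_{(1)}\otimes r\la c_{(2)}$. A coring without a further action is the same as a $k|R$-coalgebroid.

A \emph{right $R$-bialgebroid} is an algebra $B$ with algebra morphisms $s\colon R\to B$ and $t\colon R^{\mathrm{op}}\to B$ whose images commute, together with a coring structure for the actions $rbr'=b\,t(r)s(r')$, such that
\begin{gather}
s(r)b_{(1)}\otimes b_{(2)}=b_{(1)}\otimes t(r)b_{(2)},\tag{B1}\label{B1}\\
\delta(1)=1\otimes1,\qquad\delta(bb')=b_{(1)}b'_{(1)}\otimes b_{(2)}b'_{(2)},\tag{B2}\label{B2}\\
\varepsilon(1)=1,\qquad\varepsilon\bigl(s(\varepsilon b)b'\bigr)=\varepsilon(bb')=\varepsilon\bigl(t(\varepsilon b)b'\bigr).\tag{B3}\label{B3}
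\end{gather}
Its underlying coalgebroid has $r\la b=s(r)b$. Comodules for a coalgebroid or a bialgebroid are those for the underlying coring.

The next two lemmas are well known; compare \cite{Mes} for the first and \cite{Mit} for the second.

\begin{lem}\label{lem:Beck}
Let $\cK$ be an abelian category, and let $U\colon\cK\to\Mod R$ have a cocontinuous right adjoint $G$, with unit $\eta$. Then $C=UGR$ is an $R$-coring, and the following hold.
\begin{enumerate}
\item If $U$ is exact and faithful, then the comparison functor $\cK\to\Comod C$ is an equivalence and $C$ is flat.
\item If $\eta$ has a natural retraction, then the comparison functor is an equivalence, and $\cK(X,-)$ is a retract of $\Hom_R(UX,U-)$ for every $X$.
\end{enumerate}
\end{lem}
\begin{proof}
The comonad $UG$ is cocontinuous, so it is $-\otimes_RC$ for a coring $C$. In case (i) Beck's theorem applies directly, and $UG$ is left exact.

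In case (ii) let $\nu$ be the retraction, and for $h\colon UX\to UY$ put $h^\flat=\nu_Y\circ Gh\circ\eta_X$. Then $(Uf)^\flat=f$ and $(Uf\circ h\circ Ug)^\flat=f\circ h^\flat\circ g$. This gives the assertion about retracts and shows that $U$ reflects isomorphisms. Suppose that $Uf$ and $Ug$ have a split equaliser. Then there is an $h$ with $h\circ Ug=1$ and $Uf\circ h\circ Uf=Ug\circ h\circ Uf$, whence $h^\flat g=1$ and $fh^\flat f=gh^\flat f$. So the equaliser of $f$ and $g$ is split, and $U$ preserves it. Beck's theorem applies again.
\end{proof}

\begin{lem}\label{lem:Mitchell}
Let $P$ be a projective object of an abelian category $\cE$. Let $\cE_P$ be the full subcategory of cokernels of arrows between direct summands of finite powers of $P$. The exact functor $\cE(P,-)$ restricts to an equivalence $\cE_P\simeq\fpmod{\End(P)}$.
\end{lem}
\begin{proof}
The functor is bijective on arrows out of $P$, hence on arrows out of a summand of a finite power of $P$, and hence, by exactness, on arrows out of any object of $\cE_P$. Every finitely presented module is the cokernel of a matrix over $\End(P)$, so it lies in the essential image.
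\end{proof}

\section{Monoidal Structures on Comodules}\label{sec:Reconstruction}

Ph\`ung observed that comodules for a coalgebroid are bimodules \cite[Lemma~1.4.1]{PhuTK}. In fact this is all that a coalgebroid structure does.

\begin{lem}\label{lem:Lift}
For an $R$-coring $C$, the $R|R$-coalgebroid structures on $C$ are in bijection with the liftings of $U$ to a functor $F\colon\Comod C\to\Bim R$. The left action on $FM$ is $rm=m_{(0)}\varepsilon(r\la m_{(1)})$, and on $FC$ it is $\la$.
\end{lem}
\begin{proof}
A lifting is an algebra morphism $R\to\End(U)$. So it is enough to show that $\alpha\mapsto\alpha_C$ identifies $\End(U)$ with the algebra of bimodule endomorphisms $a$ of $C$ such that $\delta a=(1\otimes a)\delta$.

An element $x$ of a module $X$ gives a comodule morphism $C\to GX$, $c\mapsto x\otimes c$. Naturality with respect to these shows that $\alpha_C$ is left linear and that $\alpha_{GX}=1\otimes\alpha_C$. Naturality with respect to $\rho_M\colon M\to GUM$ then gives $\rho_M\alpha_M=(1\otimes\alpha_C)\rho_M$. Hence $\alpha_C$ satisfies the stated equation, and $\alpha_M(m)=m_{(0)}\varepsilon(\alpha_Cm_{(1)})$. Conversely, for any $a$ as above, the formula $m\mapsto m_{(0)}\varepsilon(am_{(1)})$ defines an endomorphism of $U$ whose component at $C$ is $a$.
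\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:Reconstruction}]
A bialgebroid gives a monoidal structure as in (ii), by \cite[Corollary~1.7.2]{PhuTK} or \cite[Theorem~3.18]{Bohm}. The coaction on $R$ is $s$, and the coaction on a tensor product is
\begin{equation}\label{eq:Coaction}
m\otimes n\longmapsto(m_{(0)}\otimes n_{(0)})\otimes m_{(1)}n_{(1)}.
\end{equation}
Conversely, let $\odot$ be any monoidal structure as in (ii). We construct a multiplication for which \eqref{eq:Coaction} holds, and then check the axioms.

For a right module $X$ and a comodule $N$, let
\[
\kappa_{X,N}\colon GX\odot N\longrightarrow G(X\otimes_RN)
\]
be the comodule morphism which corresponds under $U\dashv G$ to $(x\otimes c)\otimes n\mapsto x\varepsilon(c)\otimes n$. It is natural in $X$ and $N$. For a right module $Y$ let $\theta_Y\colon C\odot GY\to GY$ be the composite of $\kappa_{R,GY}$ with the image under $G$ of the counit $UGY\to Y$. Put $\mu=\theta_R$ and write $cc'=\mu(c\otimes c')$. Thus $\mu\colon C\odot C\to C$ is the unique comodule morphism such that
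\begin{equation}\label{eq:Counit}
\varepsilon(cc')=\varepsilon(\varepsilon(c)\la c').
\end{equation}
Naturality of $\theta$ with respect to the arrow $R\to Y$ given by $y\in Y$ says that
\begin{equation}\label{eq:Theta}
\theta_Y\bigl(c\otimes(y\otimes c')\bigr)=y\otimes cc'.
\end{equation}
Naturality of $\kappa$ with respect to $\rho_N$, and the counit law for $N$, give $\kappa_{R,N}=\theta_{UN}\circ(1\odot\rho_N)$. Combining this with \eqref{eq:Theta} and with naturality in $X$ we get
\begin{equation}\label{eq:Kappa}
\kappa_{X,N}\bigl((x\otimes c)\otimes n\bigr)=(x\otimes n_{(0)})\otimes cn_{(1)}.
\end{equation}
Finally, $\rho_{M\odot N}=\kappa_{UM,N}\circ(\rho_M\odot1)$, since both sides correspond under the adjunction to the identity of $M\otimes_RN$. So the coaction on $M\odot N$ is given by \eqref{eq:Coaction}.

Comodule morphisms are bimodule morphisms for the structure of Lemma~\ref{lem:Lift}. Applying this to $\mu$, and taking $Y=R$ in \eqref{eq:Theta}, we obtain
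\begin{equation}\label{eq:Linear}
r\la(cc')=(r\la c)c',\qquad(cc')r=c(c'r),\qquad r(cc')=c(rc').
\end{equation}
The coaction of the monoidal unit is a comodule morphism $\rho_R\colon R\to C$. Its value $u$ at $1$ satisfies $\varepsilon(u)=1$, $\delta(u)=u\otimes u$, and $r\la u=ur$.

The associative and unit laws for $\mu$ and $\rho_R$ are equations between comodule morphisms into $C$, so they may be checked after applying $\varepsilon$. By \eqref{eq:Counit} and \eqref{eq:Linear},
\[
\varepsilon\bigl((cc')c''\bigr)=\varepsilon\bigl(\varepsilon(\varepsilon(c)\la c')\la c''\bigr)=\varepsilon\bigl((\varepsilon(c)\la c')c''\bigr)=\varepsilon\bigl(c(c'c'')\bigr),
\]
and $\varepsilon(uc)=\varepsilon(c)=\varepsilon(cu)$. Hence $C$ is an algebra with unit $u$. Put $s(r)=ur$ and $t(r)=ru$. Then \eqref{eq:Linear} gives
\[
s(r)c=r\la c,\qquad c\,s(r)=cr,\qquad c\,t(r)=rc.
\]
It follows that $s\colon R\to C$ and $t\colon R^{\mathrm{op}}\to C$ are algebra morphisms with commuting images, and that they induce the three given actions.

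For \eqref{B1}, take $X=R$ and $N=C$ in \eqref{eq:Kappa}, and evaluate on the two expressions $r\otimes u=1\otimes t(r)$ of one element of $GR$. Axiom \eqref{B2} follows from \eqref{eq:Coaction}, because $\mu$ is a comodule morphism. Applying $\varepsilon\otimes\varepsilon$ to \eqref{B1} gives $\varepsilon(s(r)c)=\varepsilon(t(r)c)$, which together with \eqref{eq:Counit} yields \eqref{B3}.

So $C$ is a bialgebroid, and by \eqref{eq:Coaction} it induces the monoidal structure $\odot$. In the other direction, the multiplication of a bialgebroid is a comodule morphism satisfying \eqref{eq:Counit}, and its unit is $\rho_R(1)$. The two constructions are therefore mutually inverse.
\end{proof}

\begin{cor}\label{cor:Recognition}
Let $\cK$ be a monoidal category and $F\colon\cK\to\Bim R$ a strong monoidal functor. Suppose that the underlying functor $U\colon\cK\to\Mod R$ is comonadic, with a cocontinuous right adjoint $G$. Then $B=UGR$ is a bialgebroid, and the comparison functor $\cK\to\Comod B$ is a monoidal equivalence over $\Bim R$.
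\end{cor}
\begin{proof}
The comparison functor is an equivalence over $\Mod R$. By Lemma~\ref{lem:Lift}, the morphism $R\to\End(U)$ defined by $F$ makes the coring $B$ a coalgebroid, and the equivalence then lies over $\Bim R$. Transport the monoidal structure to $\Comod B$, so that the forgetful functor to bimodules is strong monoidal. Coactions transport uniquely along isomorphisms of bimodules, so this functor can be made strict. Now apply Theorem~\ref{teo:Reconstruction}.
\end{proof}

\begin{rem}
The existence of a bialgebroid structure in Corollary~\ref{cor:Recognition} can also be approached through the skew monoidal structure associated with an action and an adjunction \cite{Pro}, together with \cite[Theorem~9.1]{SzlSkew}.
\end{rem}

\section{Toeplitz Categories and Cauchy Comodules}\label{sec:Toeplitz}

Let $\cP$ be a small strict monoidal category with unit $I$. We write $xy$ for $x\otimes y$. To obtain a base algebra we make every object a retract of $I$, while keeping the action of $\cP$ on itself from the right. The construction is an algebraic version of Pimsner's Toeplitz algebra \cite{Pim}. Fock spaces of this kind have been used to realise rigid C*-tensor categories by bimodules \cite{GY,HH}, and the idea of building the algebra out of the arrows of the category goes back to \cite{DR}. Here we use neither duals nor an involution.

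A \emph{letter} is a pair $\ell=(x,n)$ of an object $x$ and a natural number $n$, and we put $|\ell|=x$. For a word $w=\ell_1\cdots\ell_m$ put $|w|=|\ell_1|\cdots|\ell_m|$; the empty word has $|\emptyset|=I$. Consider matrices $\tau$ indexed by pairs of words, with entries $\tau_{w,v}\in\cP(|v|x,|w|y)$, and with finitely many non-zero entries in each column. Under matrix multiplication these are the arrows $x\to y$ of a category with the same objects as $\cP$.

For $f\in\cP(|v|x,|w|y)$ let $[w,f,v]$ be the matrix which has the entry $|u|\otimes f$ in position $(uw,uv)$ for every word $u$, and is zero elsewhere. Multiplying matrices gives
\begin{equation}\label{eq:Toeplitz}
[w',g,v']\circ[w,f,v]=
\begin{cases}
[w',\,g\circ(|u|\otimes f),\,uv]&\text{if }v'=uw,\\
[uw',\,(|u|\otimes g)\circ f,\,v]&\text{if }w=uv',\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\begin{defi}
The \emph{Toeplitz category} $\cT$ of $\cP$ has the same objects as $\cP$. Its arrows are the finite sums of matrices $[w,f,v]$.
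\end{defi}

There is a functor $J\colon\cP\to\cT$ which is the identity on objects and sends $f$ to the diagonal matrix $[\emptyset,f,\emptyset]$. The category $\cP$ acts strictly on $\cT$ from the right. On objects $x\ra p=xp$, and $\tau\ra h$ is obtained by tensoring each entry of $\tau$ with $h$, so that $[w,f,v]\ra h=[w,f\otimes h,v]$. Note that $Jh=1_I\ra h$. Finally, put $E(\tau)=\tau_{\emptyset,\emptyset}$, and for a letter $\ell$ put
\[
\alpha_\ell=[\ell,1,\emptyset]\colon|\ell|\to I,\qquad\beta_\ell=[\emptyset,1,\ell]\colon I\to|\ell|.
\]

\begin{lem}\label{lem:Toeplitz}
The following hold in $\cT$.
\begin{enumerate}
\item $E(Jf)=f$ and $E(Jg\circ\tau\circ Jf)=g\circ E(\tau)\circ f$.
\item $\beta_\ell\alpha_\ell=1$. In particular, every object is a retract of $I$.
\item Let $\tau\colon p\to q$ be written as a finite sum of matrices $[w,f,v]$, and let $\ell$ be a letter with $|\ell|=I$ which occurs in none of the words involved. Then $(\beta_\ell\ra q)\circ\tau\circ(\alpha_\ell\ra p)=JE(\tau)$.
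\end{enumerate}
\end{lem}
\begin{proof}
Part (i) holds because $Jf$ and $Jg$ are diagonal, and (ii) is a case of \eqref{eq:Toeplitz}. For (iii) we may take $\tau=[w,f,v]$. By \eqref{eq:Toeplitz}, the composite $[\emptyset,1,\ell]\circ\tau$ vanishes unless $w=\emptyset$, and then it is $[\emptyset,f,\ell v]$. The composite of this with $[\ell,1,\emptyset]$ vanishes unless $v=\emptyset$, and then it is $Jf$. Likewise $E(\tau)$ is $f$ if $w=v=\emptyset$, and is zero otherwise.
\end{proof}

Let $R=\cT(I,I)$ and $\Phi p=\cT(I,p)$. Then $\Phi p$ is an $R$-bimodule with $ama'=(a\ra p)\circ m\circ a'$. For $f\colon p\to q$ in $\cP$, composition with $Jf$ is a bimodule morphism, because $(a\ra q)\circ Jf=a\ra f=Jf\circ(a\ra p)$.

\begin{lem}\label{lem:Fibre}
The functor $\Phi\colon\cP\to\Bim R$ is strong monoidal. Each $\Phi p$ is finitely generated and projective as a right module, and composition gives an isomorphism $\cT(p,q)\cong\Hom_R(\Phi p,\Phi q)$ onto the morphisms of right modules.
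\end{lem}
\begin{proof}
The last two assertions are clear for $p=I$, and they pass to retracts in $\cT$. For the first, consider
\[
\cT(I,x)\otimes_R\Phi q\longrightarrow\cT(I,xq),\qquad m\otimes n\longmapsto(m\ra q)\circ n.
\]
This map is natural in $x\in\cT$ and invertible for $x=I$, so it is always invertible. It is a bimodule morphism $\Phi x\otimes_R\Phi q\to\Phi(xq)$, natural with respect to $\cP$ in both variables. Together with $\Phi I=R$ it satisfies the associative and unit laws, because $\ra$ is a strict action.
\end{proof}

\begin{teo}\label{teo:Convolution}
For every small monoidal category $\cP$ there are an algebra $R$, an $R$-bialgebroid $B$, and a monoidal equivalence $\Mod\cP\simeq\Comod B$ such that,
\begin{enumerate}
\item The Cauchy comodules correspond to the retracts of finite sums of representable presheaves.
\item The forgetful functor $\Comod B\to\Bim R$ is fully faithful.
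\end{enumerate}
\end{teo}
\begin{proof}
We may assume that $\cP$ is strict. By Lemma~\ref{lem:Fibre} the functor
\[
F=-\otimes_\cP\Phi\colon\Mod\cP\longrightarrow\Bim R
\]
is strong monoidal. Its underlying functor $U$ to $\Mod R$ has the right adjoint $(GN)(p)=\Hom_R(\Phi p,N)$. Since $\Phi p$ is finitely generated and projective, $G$ is cocontinuous and
\[
(GUY)(p)\cong Y\otimes_\cP\Hom_R(\Phi p,\Phi-)\cong Y\otimes_\cP\cT(p,J-).
\]
Under this identification the unit $\eta$ sends $y\in Y(p)$ to $y\otimes1_p$. By Lemma~\ref{lem:Toeplitz}(i), the rule $y\otimes\tau\mapsto Y(E\tau)(y)$ is well defined, is natural in $p$ and $Y$, and is a retraction of $\eta$. Lemma~\ref{lem:Beck}(ii) and Corollary~\ref{cor:Recognition} now provide $B$ and the monoidal equivalence.

Retracts of finite sums of representables give Cauchy comodules by Lemma~\ref{lem:Fibre}. Conversely, suppose that $UX$ is finitely generated and projective. By Lemma~\ref{lem:Beck}(ii) the hom functor of $X$ is a retract of the cocontinuous functor $\Hom_R(UX,U-)$. So $X$ is small projective, and hence a retract of a finite sum of representables. This proves (i).

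The functor $F$ is faithful because $\eta$ is monic. Let $\theta\colon FX\to FY$ be a bimodule morphism, and let $\theta'\colon X\to GUY$ be its transpose. For $x\in X(p)$, the element $\xi=\theta'(x)$ is the bimodule morphism $\Phi p\to FY$ given by $m\mapsto\theta(x\otimes m)$. Write $\xi=\sum_jy_j\otimes\tau_j$ with $y_j\in Y(q_j)$ and $\tau_j\in\cT(p,q_j)$. Choose a letter $\ell$ as in Lemma~\ref{lem:Toeplitz}(iii) for all the $\tau_j$ at once. Then $\alpha_\ell$ and $\beta_\ell$ lie in $R$, and left linearity of $\xi$ gives
\[
\xi(m)=\beta_\ell\,\xi(\alpha_\ell m)=\sum_jy_j\otimes(\beta_\ell\ra q_j)\,\tau_j\,(\alpha_\ell\ra p)\,m=\sum_jy_j\otimes JE(\tau_j)\,m.
\]
Thus $\xi$ lies in the image of $\eta_Y$. So $\theta'$ factors as $\eta_Y\circ g$, which means that $\theta=Fg$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:Cauchy}]
The Cauchy comodules for a bialgebroid form an essentially small category. It contains $R$ and is closed under finite sums, retracts, and tensor products, so (ii) implies (i). If $\cP$ satisfies (i), then every retract of a finite sum of representables is representable, and Theorem~\ref{teo:Convolution} gives the rest.
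\end{proof}

\begin{rem}\label{rem:Flat}
The bialgebroid in Theorem~\ref{teo:Convolution} is flat whenever any bialgebroid satisfying its conclusion is flat. Indeed, for a flat bialgebroid, tensoring on the left with a Cauchy comodule is exact. So a necessary condition is that $p\otimes-$ be exact on $\Mod\cP$ for every representable $p$.

For our $B$ this is sufficient. The sum of the spaces $\cP(|v|x,|w|y)$ inside $\cT(x,y)$ is direct, as one sees by looking at the $(w,v)$ entry for a non-zero term with $v$ of least length. By \eqref{eq:Toeplitz} this decomposition is natural in $y\in\cP$. Hence $UY\cong\bigoplus_{v,w}(|w|\otimes Y)(|v|)$ naturally in $Y$. Under the condition above $U$ is therefore exact, and $B$ is flat by Lemma~\ref{lem:Beck}(i).
\end{rem}

\section{Gluing along an Interval}\label{sec:Interval}

We turn to finitely presented comodules. The difficulty is to prevent unwanted ones from appearing, and our tool for this is a double mapping cylinder.

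\begin{defi}
Let $S$ and $T$ be algebras, and let $N_0$ and $N_1$ be $S$-$T$-bimodules. The category $\cG(N_0,N_1)$ has as objects the triples $(X_0,X_1,\gamma)$, where $X_0$ and $X_1$ are in $\fpmod S$ and $\gamma\colon X_0\otimes_SN_0\to X_1\otimes_SN_1$ is an isomorphism of $T$-modules. Its arrows are the pairs of module morphisms which commute with the isomorphisms.
\end{defi}

The category defined in the same way from all modules need not be abelian, because the $N_e$ need not be flat over $S$. We repair this by replacing $\gamma$ with a sheaf on $[0,1]$. Finite presentability then forces the sheaf to be constant. That last phenomenon is familiar for compact objects in derived categories of sheaves \cite{Nee,Efi}. Passing from a cover to a coring is also standard \cite{KR}; the cover we use is the Cantor set.

\begin{teo}\label{teo:Interval}
If $N_0$ and $N_1$ are finitely generated and projective over $T$, then $\cG(N_0,N_1)$ is equivalent to the category of finitely presented comodules for a flat coring.
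\end{teo}

Let $D=\{0,1\}^{\mathbb N}$, and denote its two constant sequences by $0$ and $1$. Binary expansion is a continuous closed surjection $\pi\colon D\to[0,1]$ with finite fibres, and $\pi^{-1}(e)=\{e\}$ for $e=0,1$. For $Z=[0,1]$ or $Z=D$, let $j\colon Z^\circ\to Z$ be the inclusion of the complement of $\{0,1\}$.

Define $\cK(Z)$ to be the category whose objects $Y=(X_0,X_1,\Psi)$ consist of arbitrary right $S$-modules $X_0$ and $X_1$, a sheaf $\Psi$ of right $T$-modules on $Z$, and isomorphisms $X_e\otimes_SN_e\cong\Psi_e$ onto the stalks at $e=0,1$. Arrows are triples of morphisms compatible with these isomorphisms.

\begin{lem}\label{lem:Abelian}
The category $\cK(Z)$ is cocomplete and abelian. Colimits are computed on $(X_0,X_1,\Psi)$, and exactness is tested on $(X_0,X_1,j^*\Psi)$.
\end{lem}
\begin{proof}
The statement on colimits holds because stalks and tensor products are cocontinuous. A sheaf on $Z$ amounts to a sheaf $\Psi^\circ$ on $Z^\circ$, two modules $\Psi_e$, and morphisms $\Psi_e\to(j_*\Psi^\circ)_e$. So an object of $\cK(Z)$ amounts to a triple $(X_0,X_1,\Psi^\circ)$ with two arbitrary morphisms
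\[
X_e\otimes_SN_e\longrightarrow(j_*\Psi^\circ)_e.
\]
Here the source is right exact in $X_e$ and the target is left exact in $\Psi^\circ$. Therefore the conservative functor $Y\mapsto(X_0,X_1,\Psi^\circ)$ creates kernels and cokernels, and the remaining assertions follow.
\end{proof}

\begin{lem}\label{lem:Pullback}
Inverse image along $\pi$ gives an exact faithful functor $\pi^*\colon\cK([0,1])\to\cK(D)$ with a cocontinuous right adjoint.
\end{lem}
\begin{proof}
Since $\pi$ is closed with finite fibres and $D$ is Hausdorff, stalks are given by
\[
(\pi^*\Psi)_d=\Psi_{\pi(d)},\qquad(\pi_*\Theta)_x=\bigoplus_{d\in\pi^{-1}(x)}\Theta_d.
\]
Both functors leave the stalks at $0$ and $1$ unchanged, and the unit and counit of $\pi^*\dashv\pi_*$ are identities there. So the adjunction lifts to the categories $\cK(Z)$, acting as the identity on the $X_e$. By Lemma~\ref{lem:Abelian} and the formulas for stalks, $\pi^*$ is exact and faithful and $\pi_*$ is cocontinuous.
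\end{proof}

\begin{lem}\label{lem:Cantor}
The category $\cK(D)$ has a generating set $\cQ$ of small projective objects. Each of them has finitely presented modules $X_e$, and a locally constant sheaf with finitely presented stalks.
\end{lem}
\begin{proof}
For a clopen set $W\subseteq D$ and a module $M$, let $M_W$ be the constant sheaf on $W$ extended by zero. The functor $\Gamma(W,-)$ on sheaves is exact and preserves direct sums, because every open cover of $W$ is refined by a finite clopen partition.

For clopen $W\subseteq D^\circ$ let $Q_W=(0,0,T_W)$. It represents $Y\mapsto\Gamma(W,j^*\Psi)$, so it is small projective.

For clopen $W$ with $W\cap\{0,1\}=\{e\}$, let $Q_W$ have $X_e=S$, the other module zero, and the sheaf $(N_e)_W$. An arrow $Q_W\to Y$ is an element $x\in X_e$ together with a morphism $N_e\to\Gamma(W,\Psi)$ whose germ at $e$ is $n\mapsto x\otimes n$. Write $W\setminus\{e\}$ as a disjoint union of clopen subsets $W_i$ of $D$. The map $\Gamma(W,\Psi)\to\Psi_e$ is surjective, with kernel $\bigoplus_i\Gamma(W_i,j^*\Psi)$. As $N_e$ is projective, there is a natural exact sequence
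\[
0\longrightarrow\Hom_T\Bigl(N_e,\bigoplus_i\Gamma(W_i,j^*\Psi)\Bigr)\longrightarrow\Hom(Q_W,Y)\longrightarrow X_e\longrightarrow0.
\]
The outer terms are exact in $Y$ and preserve direct sums, by Lemma~\ref{lem:Abelian} and the hypothesis on $N_e$. So the same holds for the middle term, and $Q_W$ is small projective.

If $Y$ receives no non-zero arrow from any $Q_W$, then $j^*\Psi$, $X_0$, and $X_1$ all vanish. Hence these projective objects generate.
\end{proof}

By Freyd's characterisation of presheaf categories (see \cite[Theorem~5.26]{Kel}), Lemma~\ref{lem:Cantor} gives an equivalence $\cK(D)\simeq\Mod\cQ$. In particular, the finitely presentable objects of $\cK(D)$ are the cokernels of arrows between finite sums of objects of $\cQ$.

\begin{lem}\label{lem:Constant}
For $Y=(X_0,X_1,\Psi)$ in $\cK([0,1])$, the object $\pi^*Y$ is finitely presentable if and only if $X_0$ and $X_1$ are finitely presented and $\Psi$ is constant.
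\end{lem}
\begin{proof}
Suppose that the $X_e$ are finitely presented and that $\Psi$ is constant. Its value $M\cong X_0\otimes_SN_0$ is finitely presented. The arrows from $\pi^*Y$ to $Y'=(X_0',X_1',\Psi')$ form the kernel of a natural map
\[
\Hom_T(M,\Gamma(D,\Psi'))\oplus\bigoplus_e\Hom_S(X_e,X_e')\longrightarrow\bigoplus_e\Hom_T(M,\Psi'_e).
\]
Every term preserves filtered colimits in $Y'$, so $\pi^*Y$ is finitely presentable.

For the converse, note that if $M$ is finitely presented, a morphism from $M$ to a stalk of a sheaf extends to a morphism out of the constant sheaf on some neighbourhood. Any two extensions agree on a smaller neighbourhood. So a morphism between locally constant sheaves with finitely presented stalks is locally a constant morphism. Its cokernel is then a sheaf of the same kind, and the set of points where it is invertible is open.

Let $\pi^*Y$ be finitely presentable. By Lemma~\ref{lem:Cantor} and the previous paragraph, the $X_e$ are finitely presented and $\pi^*\Psi$ is locally constant with finitely presented stalks. Given $x\in[0,1]$, the module $M=\Psi_x$ is therefore finitely presented. Extend its identity to a morphism $\varphi$ from the constant sheaf $M$ to $\Psi$, defined near $x$. Then $\pi^*\varphi$ is invertible on an open set containing $\pi^{-1}(x)$. Since $\pi$ is closed, that set contains $\pi^{-1}(V)$ for a neighbourhood $V$ of $x$. Since $\pi$ is surjective, $\varphi$ is invertible on $V$. Thus $\Psi$ is locally constant on $[0,1]$, and hence constant.
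\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:Interval}]
Let $R$ be the algebra obtained by adjoining a unit to $\bigoplus_{Q,Q'\in\cQ}\Hom(Q,Q')$. Consider the exact cocontinuous functor
\[
H\colon\cK(D)\simeq\Mod\cQ\longrightarrow\Mod R,\qquad HY=\bigoplus_{Q\in\cQ}\Hom(Q,Y).
\]
Its right adjoint sends $N$ to the presheaf $Q\mapsto N1_Q$. This right adjoint is cocontinuous, and the unit of the adjunction is invertible. So $H$ is fully faithful, and it preserves and reflects finite presentability.

By Lemma~\ref{lem:Pullback}, the composite $H\pi^*$ is exact and faithful and has a cocontinuous right adjoint. Lemma~\ref{lem:Beck}(i) gives a flat $R$-coring $C$ with $\cK([0,1])\simeq\Comod C$. By Lemma~\ref{lem:Constant}, the finitely presented comodules correspond to the objects whose modules $X_e$ are finitely presented and whose sheaf is constant. Taking $\gamma$ to be the composite $X_0\otimes_SN_0\cong\Psi_0\cong\Psi_1\cong X_1\otimes_SN_1$ identifies their category with $\cG(N_0,N_1)$.
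\end{proof}

\section{Finitely Presented Comodules}\label{sec:FP}

Let $\cA$ be a small category with finite colimits. Our goal is to write it as $\cG(N_0,N_1)$. We first embed it in some $\fpmod S$, and then cut it out by the invertibility of $\Hom_S(-,f)$ for a single morphism $f$. To meet the projectivity hypothesis of Theorem~\ref{teo:Interval}, we need $f$ to be surjective with a kernel which is injective over $k$. This dictates the choice of $S$.

\begin{lem}\label{lem:Free}
Every algebra $A$ is isomorphic to $S'/dS'$, for some algebra $S'$ which is free as a $k$-module and some $d\in S'$ such that $dS'$ is a two-sided ideal.
\end{lem}
\begin{proof}
Present $A$ by a set $\Sigma$ of generators and a set $\Omega\subseteq k\langle\Sigma\rangle$ of relations. Take a new symbol $d$ and a set $\Lambda$ of further symbols, large enough that there is a surjection
\[
\Lambda\longrightarrow\Omega\cup\{xd\mid x\in\Sigma\}\cup\Lambda,\qquad h\longmapsto w_h.
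\]
Let $S'$ be generated by $\Sigma$, $\Lambda$, and $d$, subject to $dh=w_h$ for all $h\in\Lambda$. Replacing $dh$ by $w_h$ lowers the number of occurrences of symbols outside $\Sigma$, and no two of the words $dh$ overlap. By Bergman's diamond lemma \cite[Theorem~1.2]{Ber}, the words which contain no $dh$ form a basis of $S'$.

For each generator $g$ we have $gd\in dS'$, so $dS'$ is a two-sided ideal. Setting $d=0$ kills $\Lambda$ and $\Omega$ and imposes nothing else, so the quotient is $A$.
\end{proof}

\begin{lem}\label{lem:Embedding}
There are an algebra $S'$ which is free over $k$, and a fully faithful right exact functor $\cA\to\fpmod{S'[z]}$, such that the central variable $z$ acts as zero on every object in the image.
\end{lem}
\begin{proof}
Let $\cE$ be the opposite of the category of functors $\cA\to\Mod k$. It is abelian and has coproducts and enough projectives. The Yoneda functor $a\mapsto\cA(a,-)$ is a fully faithful right exact functor $\cA\to\cE$. Choose a projective presentation of each object of $\cA$, and let $P$ be the coproduct of all the projectives used. Lemma~\ref{lem:Mitchell} gives a fully faithful right exact functor $\cA\to\fpmod A$, where $A=\End(P)$.

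With $S'$ and $d$ as in Lemma~\ref{lem:Free}, the algebra $A$ is the quotient of $S'[z]$ by the right ideal generated by $d$ and $z$. Restriction along the quotient map is fully faithful and exact, and it preserves finite presentation.
\end{proof}

From now on $S=S'[z]$, and we regard $\cA$ as a full subcategory of $\fpmod S$ closed under isomorphism. Call an $S$-module \emph{torsion} if each element is killed by a power of $z$, and \emph{torsion-free} if $z$ acts injectively.

\begin{lem}\label{lem:Hull}
Every $S$-module $M$ embeds in an $S$-module $\widehat M$ which is injective over $k$, with $\widehat M/M$ torsion-free.
\end{lem}
\begin{proof}
Embed the $k$-module $M$ in an injective $k$-module $E$. As $S$ is free over $k$, the map $M\otimes_kS\to E\otimes_kS$ is injective. Let $M\to M^+$ be its pushout along the action $M\otimes_kS\to M$. This is an embedding of $S$-modules whose cokernel $(E/M)\otimes_kS$ is torsion-free. As a $k$-linear map it factors through $E$.

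Let $\lambda$ be an infinite regular cardinal greater than the cardinality of $k$. Put $M_0=M$ and $M_{\alpha+1}=M_\alpha^+$, take unions at limit ordinals, and let $\widehat M=M_\lambda$. Then $\widehat M/M$ is a transfinite extension of torsion-free modules, so it is torsion-free. A $k$-linear map from an ideal of $k$ to $\widehat M$ lands in some $M_\alpha$ with $\alpha<\lambda$. It therefore factors through an injective $k$-module, and so extends to $k$. By Baer's criterion $\widehat M$ is injective over $k$.
\end{proof}

\begin{prop}\label{prop:Detect}
There is a surjection $f\colon X\to Y$ of $S$-modules, with kernel injective over $k$, such that a finitely presented module $b$ lies in $\cA$ if and only if $\Hom_S(b,f)$ is bijective.
\end{prop}
\begin{proof}
Fix $b$ in $\fpmod S$. The category of arrows $a\to b$ with $a\in\cA$ is filtered, because $\cA$ has finite colimits and its inclusion preserves them. Let $Lb$ be the colimit of their sources. It is killed by $z$. For $a\in\cA$ the canonical arrow $Lb\to b$ induces a bijection
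\[
\Hom_S(a,Lb)\cong\colim_{a'\to b}\cA(a,a')\cong\Hom_S(a,b).
\]
Extend that arrow to a surjection $Lb\oplus S^n\to b$, with kernel $M$. Pushing out along $M\to\widehat M$ gives an exact sequence
\[
0\longrightarrow\widehat M\longrightarrow X_b'\longrightarrow b\longrightarrow0.
\]
Let $W$ be the quotient of $b$ by its largest torsion submodule. Then $W$ is torsion-free, and so is $\widehat W$. Put $X_b=X'_b\oplus\widehat W$, and let $f_b\colon X_b\to b$ be the surjection above on $X_b'$ and zero on $\widehat W$. Its kernel $\widehat M\oplus\widehat W$ is injective over $k$.

The module $X_b$ contains $Lb$, and the quotient is built by extensions from the torsion-free modules $S^n$, $\widehat M/M$, and $\widehat W$. So every morphism from a torsion module to $X_b$ lands in $Lb$. In particular $\Hom_S(a,f_b)$ is bijective for all $a\in\cA$.

Now suppose that $\Hom_S(b,f_b)$ is bijective. By injectivity $\Hom_S(b,\widehat W)=0$, so $W=0$ and $b$ is torsion. By surjectivity $f_b$ has a section, which must land in $Lb$. Since $b$ is finitely presented, the section factors through a term $a$ of the colimit. Thus $b$ is a retract of $a$. It is then the cokernel of an endomorphism of $a$, so it lies in $\cA$.

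Finally, let $f$ be the product of the $f_b$, as $b$ runs over representatives of the isomorphism classes in $\fpmod S$.
\end{proof}

\begin{prop}\label{prop:Product}
There are an algebra $T$ and $S$-$T$-bimodules $N_0$ and $N_1$, finitely generated and projective over $T$, such that $\cA\simeq\cG(N_0,N_1)$.
\end{prop}
\begin{proof}
Take $f\colon X\to Y$ from Proposition~\ref{prop:Detect}, and let $K$ be its kernel. Let $\cE$ be the category of triples $(M,V,v)$, where $M$ is an $S$-module, $V$ is a $k$-module, and $v\colon V\to\Hom_S(M,Y)$ is linear. An arrow $(M,V,v)\to(M',V',v')$ is a pair
\[
g\colon M\to M',\qquad h\colon V'\to V,\qquad\text{with}\qquad v\circ h=\Hom_S(g,Y)\circ v'.
\]
This is the comma category of the right exact functor $\Hom_S(-,Y)\colon\Mod S\to(\Mod k)^{\mathrm{op}}$ and the identity of $(\Mod k)^{\mathrm{op}}$. So it is abelian, and exactness is tested on the two components. There are right exact functors $F_0,F_1\colon\Mod S\to\cE$ given by
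\[
F_0M=\bigl(M,\Hom_S(M,Y),1\bigr),\qquad F_1M=\bigl(M,\Hom_S(M,X),\Hom_S(M,f)\bigr).
\]

An arrow out of $F_0M$ is determined by its first component, which is arbitrary. Hence $F_0S$ represents $(M,V,v)\mapsto M$, and is projective. The object $(0,K,0)$ represents $(M,V,v)\mapsto\Hom_k(V,K)$, and is projective because $K$ is injective over $k$. For the same reason the surjection $f$ splits over $k$, so
\[
F_1S\cong F_0S\oplus(0,K,0).
\]
Therefore $P=F_1S$ is projective, and $F_eb$ lies in $\cE_P$ for every $b$ in $\fpmod S$.

Put $T=\End(P)$ and $N_e=\cE(P,F_eS)$. These are $S$-$T$-bimodules, finitely generated and projective over $T$. By right exactness, $\cE(P,F_eb)\cong b\otimes_SN_e$ naturally in $b\in\fpmod S$. So Lemma~\ref{lem:Mitchell} identifies $\cG(N_0,N_1)$ with the category of pairs $b_0,b_1$ of finitely presented modules equipped with an isomorphism $F_0b_0\to F_1b_1$.

An arrow $F_0b_0\to F_1b_1$ with first component $g$ has second component $\Hom_S(g,Y)\circ\Hom_S(b_1,f)$. It is invertible if and only if $g$ is invertible and $\Hom_S(b_1,f)$ is bijective, and the latter means that $b_1\in\cA$. Compatibility of a pair of module morphisms with two such arrows can also be checked on first components. So $\cG(N_0,N_1)$ is equivalent to the category whose objects are the isomorphisms of $\cA$ and whose arrows are commutative squares. This is equivalent to $\cA$.
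\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:FP}]
Proposition~\ref{prop:Product} and Theorem~\ref{teo:Interval} show that (i) implies (iii). Clearly (iii) implies (ii), and it implies (iv) by the facts on corings in Section~\ref{sec:Background}. The categories in (ii) and (iv) are essentially small and closed under finite colimits in the ambient category, so each of these implies (i).
\end{proof}

We end with two examples. The first shows that Theorem~\ref{teo:FP} does not pass to ind-completions, even for abelian $\cA$. So, in general, the finitely presented comodules cannot be made to generate all the comodules for a flat coring.

\begin{eje}\label{exa:Torsion}
The ind-completion of the category of finite abelian groups is the category of torsion abelian groups. It is not equivalent to $\Comod C$ for any coring $C$, flat or not. Suppose that it were, and let $M=\mathbb Z[1/2]/\mathbb Z$. Multiplication by $2$ is an epimorphism on $M$, so it is surjective on $UM$. Hence the endomorphism $(y_n)\mapsto(2^ny_n)$ of $(UM)^{\mathbb N}$ is surjective.

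The functor $G$ preserves both products and epimorphisms. So the same formula defines a surjective endomorphism of the categorical product of copies of $GUM$, which is the torsion subgroup of the ordinary product. The coaction $M\to GUM$ is non-zero, so $GUM$ has an element $x$ of order $2$. A preimage $(y_n)$ of $(x,x,\dots)$ has $y_n$ of order $2^{n+1}$, and is therefore not torsion. This is a contradiction.
\end{eje}

The second shows that Theorem~\ref{teo:FP} has no unconditional monoidal version. This is why Theorem~\ref{teo:Cauchy} is stated for Cauchy comodules.

\begin{eje}
Let $\cA$ be the monoidal category of finitely generated free abelian groups. It has finite colimits, cokernels being the usual ones modulo torsion, and its tensor product preserves them. The endomorphism $2$ of the unit has zero cokernel in $\cA$ but is not invertible. This cannot happen among the finitely presented comodules for an $R$-bialgebroid, because $2R=R$ makes $2$ invertible in $R$. So $\cA$ is not monoidally equivalent to such a category, although both Theorem~\ref{teo:Cauchy} and Theorem~\ref{teo:FP} apply to it.
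\end{eje}

The category in the last example is not abelian. We do not know whether every small abelian monoidal category with a right exact tensor product is monoidally equivalent to the finitely presented comodules for a bialgebroid.

\end{document}
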